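\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\OB}[1]{B_{#1}}
\newcommand{\BB}[1]{\bar{B}_{#1}}
\newcommand{\maxr}{\mathit{max\_r}}
\newcommand{\est}{\widetilde{G}}

\title{\bf A Simpler and Faster Algorithm for Broadcasting in Trees
with Edge Weight Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsou, Lin, and Chen proved that, under the postal model, a minmax-regret
broadcast center of an $n$-vertex tree with interval edge weights can be found
in $O(n\log n\log\log n)$ time. We give a short, self-contained proof of their
theorem, which also lowers the bound to $O(n\log n)$. The main observation is
that a centroid search needs to know the maximum regret only to within one
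connection time. Such an estimate takes linear time after sorting, and the
exact regret is needed for at most two vertices.
\end{abstract}

\section{Introduction}\label{section:intro}

We study where to place the source of a broadcast in a tree $T$ whose
transmission times are not known in advance. For each edge $(u,v)$, we know only
that its transmission time, or \emph{weight}, $w_{u,v}$ lies in an interval
$[w^-_{u,v},w^+_{u,v}]$ of nonnegative reals. Communication follows the postal
model~\cite{BK94,SLL16}, with a connection time $\rho>0$. A vertex that holds
the message calls its uninformed neighbors one after another. Each call occupies
it for time $\rho$, after which the transmission proceeds on its own. Thus, if
$u$ is informed at time $t$ and $v$ is the $i$th neighbor that it calls, then
$v$ is informed at time $t+i\rho+w_{u,v}$.

When the weights are known, a source that can inform all vertices in the least
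time is called a broadcast center. Slater, Cockayne, and
Hedetniemi~\cite{SCH81} showed that computing broadcast times is NP-hard in
general graphs, and found the broadcast centers of an unweighted tree in linear
time. Su, Lin, and Lee~\cite{SLL16} obtained linear time for weighted trees
under the postal model.

When the weights are uncertain, the minmax-regret criterion~\cite{KY97} compares
a source with the one that is best in hindsight, and minimizes the largest
possible difference. For $\rho=0$ this gives a minmax-regret 1-center problem,
which was studied on trees by Averbakh and Berman~\cite{AB00} and solved in
$O(n\log n)$ time by Burkard and Dollani~\cite{BD02}. For $\rho>0$, Tsou, Lin,
and Chen~\cite[Theorem~9]{TLC24} gave an $O(n\log n\log\log n)$-time algorithm
and left open whether this bound can be improved. We prove their theorem with
the bound $O(n\log n)$; see Table~\ref{table:result}.

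\begin{table}[htb]
\centering
\caption{Minmax-regret centers of trees with interval edge weights.}
\label{table:result}
\smallskip
\begin{tabular}{l|ll}
\hline
problem & time & reference\\ \hline\hline
1-center ($\rho=0$) & $O(n\log n)$ & \cite{BD02}\\
broadcast center ($\rho>0$) & $O(n\log n\log\log n)$ & \cite{TLC24}\\
broadcast center ($\rho>0$) & $O(n\log n)$ & Theorem~\ref{theorem:main}\\
\hline
\end{tabular}
\end{table}

The algorithm of~\cite{TLC24} is a centroid search that finds an exact
worst-case scenario in every round. Its analysis has two long parts. A chain of
scenario transformations reduces the possible worst cases to a finite family.
This family is then evaluated by maintaining lists of buckets in a van Emde Boas
queue.

We replace the first part by a short counting argument, and avoid the second as
follows. Moving the source one edge away from a competing vertex delays the
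message to that vertex by at least $\rho$. Hence an error of $\rho$ in the
regret does no harm when we decide which branches to discard, and to this
accuracy the regret has a simple formula. Only the last two candidates are
evaluated exactly, and a balanced binary tree is fast enough for that.

From~\cite{TLC24} we keep the centroid search, the family of candidate
scenarios, the expression~\eqref{eq:g} that is maximized over them, and the
preprocessing of the two extreme scenarios. All the properties that we need are
proved here. The recurrence in Lemma~\ref{lemma:order} is due
to~\cite{SCH81,SLL16}. The two-pass traversal in
Section~\ref{subsection:estimates} is standard (see~\cite{RP89}), and the binary
tree in Section~\ref{subsection:exact} is a special case of the $\Theta$-tree
used in scheduling~\cite{VBC05}.

Section~\ref{section:preliminaries} fixes the notation and derives a formula for
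the maximum regret. Section~\ref{section:algorithm} presents the algorithm.
Sections~\ref{section:correctness} and~\ref{section:time} establish its
correctness and running time, and Section~\ref{section:conclusion} contains
closing remarks.

\section{Preliminaries}\label{section:preliminaries}

Let $T$ have $n\ge2$ vertices. A \emph{scenario} $s$ assigns to every edge a
weight $w^s_{u,v}\in[w^-_{u,v},w^+_{u,v}]$. The superscripts $+$ and $-$ refer
to the scenarios in which all weights are at their upper and lower bounds,
respectively. For a vertex $v$ of a subtree $H$, let $b^s(v,H)$ be the least
time in which $v$ can inform all of $H$ under $s$, and put $b^s(v)=b^s(v,T)$. A
\emph{broadcast center} under $s$ is a vertex minimizing $b^s$. The
\emph{maximum regret} of a vertex $x$ is
\[
\maxr(x)=\max_{s}\ \max_{y\in V(T)}\bigl(b^s(x)-b^s(y)\bigr)\ \ge\ 0,
\]
and a \emph{minmax-regret broadcast center} is a vertex minimizing $\maxr$.

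Once the order of calls at every vertex is fixed, each arrival time is the weight
of a path plus a multiple of $\rho$ that does not depend on $s$. Taking the
maximum over the vertices and the minimum over the orders gives the following.
\begin{itemize}
\item[(M)] Raising one edge weight by $\delta\ge0$ raises each broadcast time by
at least $0$ and at most $\delta$.
\end{itemize}
In particular, broadcast times are continuous in $s$, so all our maxima over
scenarios are attained.

For $x\ne y$, let $\OB{x,y}$ be the component of $T-x$ containing $y$, and let
$\BB{x,y}=T-\OB{x,y}$. Thus, if $T$ is rooted at $x$, then $\BB{y,x}$ consists
of $y$ and its descendants, and $\OB{y,x}$ is the rest of the tree. Let
$D^s_{x,y}$ be the sum of $\rho+w^s_{u,v}$ over the edges $(u,v)$ of the path
from $x$ to $y$. The \emph{key} at a vertex $u$ of a neighbor $v$ is
\[
k^s(u,v)=w^s_{u,v}+b^s(v,\OB{u,v}).
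\]
Let $K^s_u$ be the multiset of the keys at $u$ of all its neighbors.

For a multiset $A$ of numbers $a_1\ge\dots\ge a_h\ge0$, define
\[
F(A)=\max_{1\le i\le h}(i\rho+a_i),\qquad F(\emptyset)=0.
\]
We write $A+a$ and $A-a$ for the insertion and deletion of one copy of $a$.
Raising or inserting an element never decreases $F$.

\begin{lemma}[\cite{SCH81,SLL16}]\label{lemma:order}
Among all orderings of $A$, the nonincreasing one minimizes
$\max_i(i\rho+a_i)$. Consequently, for every scenario $s$ and edge $(u,v)$,
\[
b^s(v)=F(K^s_v)\qquad\text{and}\qquad
b^s(v,\OB{u,v})=F\bigl(K^s_v-k^s(v,u)\bigr).
\]
\end{lemma}
\begin{proof}
In any ordering, one of the $i$ largest elements has position at least $i$. This
proves the first claim. If $v$ starts at time $0$ and makes its $i$th call to
$z$, then the earliest time by which $\OB{v,z}$ can be informed is
$i\rho+k^s(v,z)$. This proves the second.
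\end{proof}

\begin{lemma}\label{lemma:path}
Let $x\ne y$, and let $p$ be the neighbor of $y$ on the path to $x$. For a
scenario $s$, put $Y=b^s(y,\BB{y,x})$ and $P=b^s(p,\OB{y,x})$. Then
\[
D^s_{x,y}+Y\ \le\ b^s(x)\ \le\ D^s_{x,y}+\max\{Y,P\}.
\]
\end{lemma}
\begin{proof}
A message from $x$ enters $\BB{y,x}$ through $y$, at time $D^s_{x,y}$ or later.
This gives the lower bound.

For the upper bound, let each vertex of the path other than $y$ call its
successor first. By time $D^s_{x,y}$, every vertex $v$ of the path is informed
and free. It remains for $v$ to inform its component $H_v$ in the forest
obtained by deleting the edges of the path. For $v=y$ this takes time $Y$. For
$v\ne y$ it takes time at most $P$, because every broadcast from $p$ in
$\OB{y,x}$ includes a broadcast from $v$ in $H_v$.
\end{proof}

For $x\ne y$, replace $b^s(x)$ in $b^s(x)-b^s(y)$ by the lower bound just
proved, and define
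\begin{equation}\label{eq:g}
g^s(x,y)=D^s_{x,y}+b^s(y,\BB{y,x})-b^s(y),\qquad G(x,y)=\max_s g^s(x,y).
\end{equation}

\begin{lemma}\label{lemma:regret}
For every vertex $x$, we have $\maxr(x)=\max\{0,\ \max_{y\ne x}G(x,y)\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:path}, $g^s(x,y)\le b^s(x)-b^s(y)$, which gives ``$\ge$''.
For ``$\le$'', it suffices to consider a scenario $s$ under which $x$ is not a
broadcast center. Let $y$ be a broadcast center under $s$ with the fewest edges
between it and $x$, and define $p$, $Y$, and $P$ as in Lemma~\ref{lemma:path}.
Since $p$ is not a broadcast center, that lemma, applied to the pairs $(y,p)$
and $(p,y)$, gives
\[
D^s_{p,y}+P\ \le\ b^s(y)\ <\ b^s(p)\ \le\ D^s_{p,y}+\max\{Y,P\}.
\]
Hence $Y>P$, and the two bounds on $b^s(x)$ in Lemma~\ref{lemma:path} coincide.
Therefore $b^s(x)-\min_v b^s(v)=g^s(x,y)\le G(x,y)$.
\end{proof}

\section{Finding a minmax-regret broadcast center}\label{section:algorithm}

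We use two formulas for $G(x,y)$, one exact and one approximate. Root $T$ at
$x$, and let $y\ne x$ have parent $p$ and children $z_1,\dots,z_h$, where
$h\ge0$. As in~\cite{TLC24}, the \emph{base scenario} $\alpha_{x,y}$ gives upper
weights to the path from $x$ to $y$ and to $\BB{y,x}$, and lower weights to all
other edges. Put
\[
m=m_{x,y}=k^{\alpha_{x,y}}(y,p),\qquad a^-_i=k^-(y,z_i),\qquad
a^+_i=k^+(y,z_i).
\]
Number the children so that $a^+_1\ge\dots\ge a^+_h$, and define the multisets
\[
A_j=\{a^+_1,\dots,a^+_j,\ a^-_{j+1},\dots,a^-_h\}\qquad(0\le j\le h).
\]
For $j\ge1$, these correspond to the scenarios $\beta^j_{x,y}$ of~\cite{TLC24}.
Finally, let
\[
\Delta(A)=F(A+m)-F(A),\qquad
\est(x,y)=D^+_{x,y}-\max\{0,\ m-F(A_h)\}.
\]
If the children of $y$ have keys $A$ and its parent has key $m$, then
$\Delta(A)$ is the extra time that $y$ needs to inform all of $T$ rather than
only its descendants. The next two facts are proved in
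Section~\ref{section:correctness}.

\begin{fact}\label{fact:exact}
$G(x,y)=D^+_{x,y}-\min_{0\le j\le h}\Delta(A_j)$.
\end{fact}

\begin{fact}\label{fact:estimate}
$\est(x,y)-\rho\le G(x,y)\le\est(x,y)$.
\end{fact}

The estimate $\est$ is accurate enough to direct the search.

\begin{lemma}\label{lemma:prune}
Let $x$ be a vertex, and let $y\ne x$ maximize $\est(x,y)$. Then
$\maxr(x')\ge\maxr(x)$ for every vertex $x'$ outside $\OB{x,y}$.
\end{lemma}
\begin{proof}
Assume $x'\ne x$. The path from $x'$ to $y$ passes through $x$, so
$\BB{y,x'}=\BB{y,x}$ and $D^s_{x',y}\ge D^s_{x,y}+\rho$ for every $s$.
By~\eqref{eq:g}, Fact~\ref{fact:estimate}, and the choice of $y$,
\[
G(x',y)\ \ge\ G(x,y)+\rho\ \ge\ \est(x,y)\ \ge\ \est(x,v)\ \ge\ G(x,v)
\qquad\text{for all }v\ne x.
\]
Now apply Lemma~\ref{lemma:regret} to $x'$ and to $x$.
\end{proof}

A \emph{centroid} of a tree with $t$ vertices is a vertex whose removal leaves
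components of at most $t/2$ vertices each. Every tree has one, and it can be
found in $O(t)$ time from the subtree sizes~\cite{Go71}.
Algorithm~\ref{algorithm:main} applies Lemma~\ref{lemma:prune} at centroids
until at most two candidates remain. The functions $\est$ and $\maxr$ always
refer to the whole tree $T$.

\begin{algorithm}[htb]
\caption{Centroid search with estimated regrets}\label{algorithm:main}
\begin{algorithmic}[1]
\State $T'\gets T$;
\While{$T'$ has at least three vertices}
  \State $x\gets$ a centroid of $T'$;
  \State $y\gets$ a vertex of $T-x$ that maximizes $\est(x,y)$;
  \State delete from $T'$ every vertex other than $x$ that lies outside
         $\OB{x,y}$;
\EndWhile
\State compute $\maxr(v)$ for each $v\in V(T')$, using
       Lemma~\ref{lemma:regret} and Fact~\ref{fact:exact};
\State \Return a vertex of $T'$ for which this value is least.
\end{algorithmic}
\end{algorithm}

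The next two sections complete the proof of our main result. Arithmetic
operations and comparisons are counted at unit cost.

\begin{theorem}\label{theorem:main}
Under the postal model, Algorithm~\ref{algorithm:main} finds a minmax-regret
broadcast center of an $n$-vertex tree with interval edge weights, together with
its maximum regret, in $O(n\log n)$ time.
\end{theorem}

\section{Correctness}\label{section:correctness}

Each round keeps $x$ and at most one component of $T'-x$, so $T'$ remains a
tree. By Lemma~\ref{lemma:prune}, no vertex deleted in the round has smaller
maximum regret than $x$. Hence $T'$ always contains a minmax-regret broadcast
center, and the algorithm returns one.

It remains to prove Facts~\ref{fact:exact} and~\ref{fact:estimate}. We use two
elementary properties of $F$. First,
\begin{equation}\label{eq:insert}
\max\{0,\ \rho+m-F(A)\}\ \le\ \Delta(A)\ \le\ \max\{\rho,\ \rho+m-F(A)\}.
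\end{equation}
The lower bound holds because $F(A+m)$ is at least $F(A)$ and at least $\rho+m$.
The upper bound follows from Lemma~\ref{lemma:order}, by placing $m$ first and
then $A$ in nonincreasing order.

Second, let $c_A(\theta)$ be the number of elements of $A$ that are at least
$\theta$. For $A\ne\emptyset$,
\begin{equation}\label{eq:count}
F(A)=\max_{\theta\le\max A}\bigl(\theta+\rho\,c_A(\theta)\bigr),
\quad\text{and the maximum is attained at some }\theta\in A.
\end{equation}
Indeed, let $A$ consist of $a_1\ge a_2\ge\cdots$. If $c_A(\theta)=i\ge1$, then
$\theta\le a_i$; conversely, $c_A(a_i)\ge i$.

\subsection{Proof of Fact~\ref{fact:exact}}

Weights outside $\BB{y,x}$ do not affect the middle term of $g^s(x,y)$
in~\eqref{eq:g}. By~(M), raising a weight on the path from $x$ to $y$ by
$\delta$ adds $\delta$ to $D^s_{x,y}$ and at most $\delta$ to $b^s(y)$. Lowering
any other weight outside $\BB{y,x}$ leaves $D^s_{x,y}$ unchanged and does not
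increase $b^s(y)$. So, in maximizing $g^s(x,y)$, we may assume that $s$ agrees
with $\alpha_{x,y}$ outside $\BB{y,x}$. For such $s$, Lemma~\ref{lemma:order}
and~(M) give
\[
g^s(x,y)=D^+_{x,y}-\Delta(A),\qquad\text{where }A=\{a_1,\dots,a_h\}
\text{ and }a_i=k^s(y,z_i)\in[a^-_i,a^+_i].
\]
The keys $a_i$, which need not be sorted, depend on disjoint sets of edges, so
every $A_j$ arises in this way. It therefore suffices to find, for each such
$A$, an index $j$ with $\Delta(A_j)\le\Delta(A)$.

This is trivial if $h=0$. Otherwise, use~\eqref{eq:count} to write
$F(A)=t+q\rho$, where $t\in A$ and $q=c_A(t)$.

\medskip\noindent{\bf Case 1: $m\ge t$.}
Then $F(A+m)\ge t+(q+1)\rho$, so $\Delta(A)\ge\rho$. Since $F(A_h)\ge F(A)$, the
two bounds in~\eqref{eq:insert} give
\[
\Delta(A_h)\ \le\ \max\{\rho,\ \rho+m-F(A)\}\ \le\ \Delta(A).
\]

\noindent{\bf Case 2: $m<t$.}
Let $j$ be the last index with $a^+_j\ge t$. The $q$ indices with $a_i\ge t$ are
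all at most $j$, so the set $I=\{i\le j\mid a_i<t\}$ has $j-q$ elements. As
$A_j$ has at least $j$ elements that are at least $t$,
\begin{equation}\label{eq:gain}
F(A_j)\ \ge\ t+j\rho\ =\ F(A)+|I|\rho.
\end{equation}
Choose $\theta\in A_j+m$ with $F(A_j+m)=\theta+\rho\,c_{A_j+m}(\theta)$.

If $\theta>m$, then $\theta\in A_j$ and $m$ is not counted. Thus
$F(A_j+m)\le F(A_j)$, and $\Delta(A_j)\le0\le\Delta(A)$.

If $\theta\le m$, then $\theta<t$. In passing from $A$ to $A_j$, only an element
with index in $I$ can rise from below $\theta$ to at least $\theta$: the other
elements with $i\le j$ were already at least $t$, and those with $i>j$ do not
rise. Hence, by~\eqref{eq:count},
\[
F(A_j+m)\ \le\ \theta+\rho\,c_{A+m}(\theta)+|I|\rho\ \le\ F(A+m)+|I|\rho.
\]
Subtracting~\eqref{eq:gain} gives $\Delta(A_j)\le\Delta(A)$. \qed

\subsection{Proof of Fact~\ref{fact:estimate}}

Put $\lambda=\max\{0,\ m-F(A_h)\}$, so that $\est(x,y)=D^+_{x,y}-\lambda$. Since
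$F(A_j)\le F(A_h)$, the lower bound in~\eqref{eq:insert} gives
$\Delta(A_j)\ge\lambda$ for every $j$. The upper bound gives
$\Delta(A_h)\le\lambda+\rho$. Now apply Fact~\ref{fact:exact}. \qed

\section{Time complexity}\label{section:time}

A round of Algorithm~\ref{algorithm:main} reduces the number of vertices of $T'$
from $t\ge3$ to at most $t/2+1$. It thus at least halves $t-2$, and there are
$O(\log n)$ rounds. The time bound in Theorem~\ref{theorem:main} follows from
the next two facts, the second of which is used at most twice.

\begin{fact}\label{fact:time-estimate}
After $O(n\log n)$ preprocessing time, for any given $x$, the values
$D^+_{x,y}$, $m_{x,y}$, and $\est(x,y)$ for all $y\ne x$ can be computed in
$O(n)$ total time.
\end{fact}

\begin{fact}\label{fact:time-exact}
For any given $x$, the value $\maxr(x)$ can be computed in $O(n\log n)$ time.
\end{fact}

\subsection{Proof of Fact~\ref{fact:time-estimate}}\label{subsection:estimates}

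Suppose that $A$ is given in sorted order, $a_1\ge\dots\ge a_d$. With empty
maxima read as $0$,
\begin{equation}\label{eq:delete}
F(A-a_j)=\max\Bigl\{\max_{i<j}\,(i\rho+a_i),\
\max_{i>j}\,\bigl((i-1)\rho+a_i\bigr)\Bigr\}.
\end{equation}
So prefix and suffix maxima yield all $d$ values $F(A-a_j)$ in $O(d)$ time.

The preprocessing computes and sorts $K^s_v$ for every vertex $v$ and both
$s\in\{+,-\}$. By Lemma~\ref{lemma:order},
\[
k^s(u,v)=w^s_{u,v}+F\bigl(K^s_v-k^s(v,u)\bigr).
\]
Root $T$ anywhere. In a bottom-up pass, sort the keys at $v$ of its children,
and obtain $k^s(u,v)$ for its parent $u$. In a subsequent top-down pass, all of
$K^s_v$ is known when $v$ is reached. Sort it, and use~\eqref{eq:delete} to
obtain $k^s(u,v)$ for all children $u$ of $v$. The degrees sum to $2n-2$, so
both passes take $O(n\log n)$ time.

Given $x$, root $T$ at $x$. For a vertex $v$, let $M_v$ consist of the keys
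$k^-(v,z)$ of its children $z$, together with $m_{x,v}$ if $v\ne x$. Let $y$ be
a child of $v$. Under $\alpha_{x,y}$, each other child $z$ of $v$ has key
$k^-(v,z)$. The parent of $v$, if there is one, has key $m_{x,v}$, because
$\alpha_{x,y}$ and $\alpha_{x,v}$ agree outside $\BB{v,x}$. Therefore, with
$D^+_{x,x}=0$,
\[
m_{x,y}=w^+_{v,y}+F\bigl(M_v-k^-(v,y)\bigr),\qquad
D^+_{x,y}=D^+_{x,v}+\rho+w^+_{v,y}.
\]
We evaluate these formulas top-down. The sorted list $M_v$ is obtained from a
copy of the sorted list $K^-_v$ by at most one deletion and one insertion.
By~\eqref{eq:delete}, all children of $v$ are thus handled in $O(\deg v)$ time.
Finally, the term $F(A_h)$ in $\est(x,y)$ equals $k^+(v,y)-w^+_{v,y}$, which is
known from the preprocessing. \qed

\subsection{Proof of Fact~\ref{fact:time-exact}}\label{subsection:exact}

Section~\ref{subsection:estimates} supplies $D^+_{x,y}$, $m_{x,y}$, and the keys
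$a^\pm_i$ for every $y\ne x$. By Lemma~\ref{lemma:regret} and
Fact~\ref{fact:exact}, it suffices to compute $\Delta(A_0),\dots,\Delta(A_h)$ in
$O((h+1)\log n)$ time for a vertex $y$ with $h$ children.

Place the $2h+1$ numbers $a^-_1,\dots,a^-_h,a^+_1,\dots,a^+_h,m$ in
nonincreasing order at the leaves of a balanced binary tree, with a separate
leaf for each. A leaf can be switched on or off. Every node stores $|S|$ and
$F(S)$, where $S$ is the multiset of the numbers switched on in its subtree. If
its left and right children have multisets $S_1$ and $S_2$, then the definition
of $F$ gives
\[
|S|=|S_1|+|S_2|,\qquad F(S)=\max\{F(S_1),\ |S_1|\rho+F(S_2)\}.
\]
(For $S_2=\emptyset$, note that $F(S_1)\ge|S_1|\rho$.) Hence a switch takes
$O(\log n)$ time, spent on updating the ancestors of one leaf.

Start with all leaves off, and switch on $A_0$. To pass from $A_{j-1}$ to $A_j$,
switch $a^-_j$ off and $a^+_j$ on. To obtain $\Delta(A_j)$, read the root once
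with $m$ on and once with $m$ off. This makes $O(h+1)$ switches in all. \qed

\section{Conclusion}\label{section:conclusion}

We have shown that a minmax-regret broadcast center of a tree can be found in
$O(n\log n)$ time, which matches the bound of~\cite{BD02} for the 1-center
problem. The connection time plays two roles that cancel. Ignoring how the call
to a parent is interleaved with the calls to the children causes an error of at
most $\rho$, while each additional edge on the path from the source costs at
least $\rho$. No step of the proof requires $\rho$ to be positive, so it also
covers the vertex 1-center problem with interval edge weights. We do not know
whether linear time can be achieved, as it can when the weights are
known~\cite{SLL16}.

\end{document}
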